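# The Phases Of A Cellular Automaton Model For Diffusive And Dissipative Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Chau and Cheng proposed a cellular automaton in which energy falls at random on an $L\times L$ lattice, diffuses with constant $D$, and is released in fires governed by a triggering threshold $E_{c1}$ and a propagation threshold $E_{c2}$. Their simulations showed three kinds of behavior and a critical value of $D$. We prove that, for every fixed $0<D\le 1/8$, the transition on large lattices lies exactly on the line $E_{c1}-E_{c2}=1$. Below the line, almost every steady-state fire burns one site. On the line, the mean fire size grows at least as a power of $L$, but fires remain much smaller than the system. Above the line, macroscopic fires release a positive fraction of the energy. For a lattice that starts empty, we also find the limiting shape of the peak in the dissipation size, and the power of $L$ with which $D$ must vanish to prevent a system-wide first fire.

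## I. Introduction

Many driven systems store energy slowly and release it in sudden events. The forest-fire model (FFM) of Drossel and Schwabl [1] is a standard lattice description of this behavior. Chan, Chau and Cheng [2] introduced a related automaton with diffusion and two thresholds, motivated by X-ray bursters and crater lakes. On a $64\times64$ lattice with $E_{c1}=5$ and $E_{c2}=2$, they observed an exponential distribution of dissipation sizes at small $D$, a power law at $D_{crit}\approx1.4\times10^{-4}$, and a skewed peak at large $D$. Their later paper [3] calls these the sub-critical, critical and super-critical states, and treats the last one approximately at $D=0$. Bregman [4] found numerically that diffusion also produces large bursts in a related one-dimensional model. We know of no earlier rigorous result on the phases of the automaton of Ref. [2].

In this paper we prove that three distinct steady-state regimes exist, and we locate them exactly. Their boundary does not depend on $D$. In particular, the value $D_{crit}$ above is an effect of the finite lattice.

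Section II defines the model and Section III states the results. The proofs occupy Sections IV and V. Section VI compares the model with the FFM, and Section VII lists what remains open. Standard estimates are collected in the Appendix.

## II. The Model And Its Steady State

The lattice is periodic, with $N=L^2$ sites and graph distance $|x-y|$. We abbreviate
$$a=E_{c1},\qquad b=E_{c2},\qquad h=a-1,\qquad g=a-b,$$
and assume $a>1$, $0<b\le a$ and $0<D\le1/8$. The initial energies $E_0(x)\in[0,a)$ are arbitrary. Step $n$ consists of the following rules [2].

1. *Energy Introduction:* one unit is added at a site $X_n$. The $X_n$ are independent and uniform.
2. *Triggering:* a fire starts if this brings the site to at least $a$, that is, if $E_{n-1}(X_n)\ge h$.
3. *Propagation:* a site with energy at least $b$ is called burnable. The fire empties the connected cluster of burnable sites containing $X_n$.
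4. *Diffusion:* the operator $Qf(x)=f(x)+D\sum_{y\sim x}[f(y)-f(x)]$ is applied.

If $B_n(x)$ denotes the energy burnt at $x$, then
$$E_n=Q(E_{n-1}+\delta_{X_n}-B_n),\qquad 0\le E_n<a. \tag{1}$$
Let $s_n$ be the number of sites burnt and $S_n=\sum_xB_n(x)$ the dissipation size. They are comparable, since $bs_n\le S_n\le(a+1)s_n$.

A bar denotes the long-time average $\overline f=\lim T^{-1}\sum_{n\le T}\mathbb E f_n$ at fixed $L$. The limit may be taken along any sequence of $T$ on which the averages in use converge. Our bounds depend neither on this sequence nor on $E_0$, so they hold in every stationary state. The stored energy is bounded, and therefore
$$\overline S=1,\qquad 1/(a+1)\le\overline s\le1/b. \tag{2}$$
The frequency of fires is $\nu=\overline{\mathbf 1\{s\ge1\}}$, and averages per fire are $\langle s^p\rangle=\overline{s^p}/\nu$. We also use
$$\chi=\langle s^2\rangle/\langle s\rangle\ge\langle s\rangle,$$
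the mean size of the fire that contains a typical burnt site.

Finally, $q_k=Q^k\delta_0$ is the diffusion kernel, and $p_k$ is the corresponding kernel on $\mathbb Z^2$.

## III. Expectations And Exact Results

### A. Expectations

The following picture motivates the theorems but is not used in their proofs.

A site waits about $N$ steps between deposits, while diffusion acts at every step. The energy is therefore a smooth background with a few spikes from recent deposits. Once the background reaches $h$, deposits remove energy instead of adding it, so it can rise no further.

If $h<b$, the background is never burnable and fires cannot spread. If $h>b$, large regions become burnable before they are likely to ignite. The dividing case $h=b$ is the line $g=1$.

### B. The roles of the two thresholds

**Theorem 1.** *Fix $a$, $b$ and $D$. The following hold for all large $L$ and every initial configuration.*

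*(i) If $g<1$, then $\langle s^p\rangle=1+O\big((\log N)^{2p+2}/N\big)$ for every $p\ge1$.*

*(ii) If $g=1$, there is $\beta>0$, independent of $L$, such that*
$$N^{\beta}\le\langle s\rangle\le\chi\le N^{1-\beta}.$$
*The frequency of fires with more than $N^{1-\beta}$ sites decays faster than every power of $N$.*

*(iii) If $g>1$, there is $c>0$, independent of $L$, such that fires with at least $cN$ sites release at least a fraction $c$ of the energy. Moreover $\chi\ge cN$ and $\langle s\rangle\ge cL$.*

The thresholds $(5,2)$ of Ref. [2] have $g=3$. Large lattices with these thresholds are thus super-critical however small the fixed value $D>0$ may be.

### C. The roles of diffusion

We next describe the peak. For $0\le t<h$, define
$$\Lambda(t)=\int_0^t\#\{(k,y):k\ge1,\ y\in\mathbb Z^2,\ p_k(y)\ge h-u\}\,du .$$
By the kernel bounds (A1), $\Lambda(t)$ is finite and is of order $1/(h-t)$ as $t\uparrow h$.

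**Theorem 2.** *Fix $D$ and thresholds with $g>1$, and let $E_0=0$. Let $T$ be the time of the first fire that burns all $N$ sites, $S$ its dissipation size, and $J$ the number of earlier fires. As $L\to\infty$, the difference $T-S$ stays bounded in probability, and $(J,S/N)$ converges in distribution to a pair of independent variables. The first is Poisson with mean $\Lambda(b)$. The second is given by*
$$\lim_{L\to\infty}\mathbb P(S>tN)=e^{-[\Lambda(t)-\Lambda(b)]},\qquad b\le t<h .$$

After this fire the lattice is empty, and the cycle repeats independently. Since $\max_{k\ge1,y}p_k(y)=1-4D$, the earlier fires disappear in the limit exactly when $g\ge2-4D$. In that case $S=T$ with probability tending to one, which accounts for the strong correlation reported in Ref. [2]. For thresholds $(5,2)$ the peak occupies $3+4D\le S/N\le4$.

The last theorem shows how small $D$ must be to destroy this behavior.

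**Theorem 3.** *Let $E_0=0$ and $D=N^{\alpha-1}$ with $0<\alpha<1$, and let $L\to\infty$.*

*(i) If $1/\alpha$ is not an integer, the time $T_1$ of the first fire satisfies $T_1/N\to(a-\lceil1/\alpha\rceil)_+$ in probability.*

*(ii) Let $g\ge2$. The probability that the first fire burns every site tends to $1$ if $\alpha>1/\lfloor g\rfloor$, and to $0$ if $\alpha<1/\lfloor g\rfloor$.*

The onset of complete burning therefore lies at
$$D=L^{-2+2/\lfloor g\rfloor+o(1)} .$$
For thresholds $(5,2)$ the power is $L^{-4/3}$, which equals $3.9\times10^{-3}$ at $L=64$. Ref. [2] reports regular bursts for $D\gtrsim3\times10^{-3}$. Our theorem fixes only the exponent, so the closeness of these numbers is no more than suggestive.

## IV. Derivation Of The Three Phases

Positive constants $c,C$ may depend on $a,b,D$, but not on $L$, on the time or on $E_0$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(N^{-p})$ for every $p$, uniformly in the time and in $E_0$. Polynomially many such events may be imposed together.

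### A. A ceiling for the background

Iterating Eq. (1) gives
$$E_n=Q^{n-k}E_k+Y_{k,n}-\sum_{l=k+1}^nQ^{n-l+1}B_l,\qquad Y_{k,n}=\sum_{l=k+1}^nQ^{n-l+1}\delta_{X_l}. \tag{3}$$
Define the background $V_n=Q^LE_{n-L}$ and the field of recent deposits $Y_n=Y_{n-L,n}$. Then $E_n\le V_n+Y_n$. For a level $H$, define the deficit
$$W_k=H+Y_k-E_k .$$
It is nonnegative whenever $V_k\le H$. Put $\varepsilon=(\log N)^3/L$.

For $n\ge3N$, the following two relations hold w.o.p. for all $x$, all $1\le M\le N$ and all $L\le j\le2N$:
$$V_n(x)\le Q^MV_{n-M}(x)+\frac1N\sum_{i=L+1}^{L+M}(af_i-h)+o(\varepsilon), \tag{4}$$
$$Q^jW_{n-j}(x)+\sum_{l=n-j+1}^{n-L}Q^{n-l+1}B_l(x)=H-V_n(x)+\frac jN+o(\varepsilon). \tag{5}$$
Here $f_i=Q^i\mathbf 1\{E_{n-i}<h\}(x)$.

To obtain Eq. (4), note that a fire removes at least $a$ from its triggering site. Hence
$$\delta_{X_l}-B_l\le\big(a\mathbf 1\{E_{l-1}(X_l)<h\}-h\big)\delta_{X_l}.$$
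Insert this in Eq. (3) between times $n-L-M$ and $n-L$, apply $Q^L$, and replace each term by its conditional mean.

For Eq. (5), the left side equals $H-V_n(x)+Q^LY_{n-j-L,n-L}(x)$ by Eq. (3). The last term has mean $j/N$.

In both cases the error is a martingale with increments at most $C/L$ and total conditional variance at most $CN^{-1}\sum_{i\le3N}q_{2i}(0)\le C\log N/N$. By (A4) it is w.o.p. at most $(\log N)^2/L=o(\varepsilon)$.

**Lemma.** *There is $C_0$ such that, for each $n\ge C_0N$, w.o.p. $V_n\le h+\varepsilon$ at every site.*

*Proof.* Let $\theta=h/(4a)$. Take $u\in[\varepsilon,1]$, $H=h+u$ and $M=\lceil\theta uN\rceil$. Suppose that $V_k\le H$ for $n-L-M\le k<n$, and consider a site with $V_n(x)\ge H-\theta u$.

At those times $W_k\ge u\mathbf 1\{E_k<h\}$. Eq. (5) therefore gives $f_i\le2\theta+o(1)$ for $L<i\le L+M$, so that $af_i-h\le-h/2+o(1)$. Eq. (4) now gives $V_n(x)\le H-h\theta u/3$. Thus at every site
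$$V_n\le h+(1-c)u,\qquad c=\theta\min(1,h/3).$$

By induction on $n$ this bound persists. After $L+M\le CuN$ steps the hypothesis holds with $(1-c)u$ in place of $u$. It always holds with $u=1$, because $E_k<a$. The waiting times form a geometric series, so $u$ falls below $\varepsilon$ within $O(N)$ steps. We start this argument $O(N)$ steps before the required time. ∎

In the next two subsections, $n\ge(C_0+3)N$, and $A_n=\{E_n\ge b\}$ is the burnable set.

### B. The case $g<1$

Let $\eta=(b-h)/2>0$. By the Lemma, w.o.p. $Y_n\ge\eta$ on $A_n$.

Separate from $Y_n$ the last $\ell=\lceil\log^2N\rceil$ deposits. At any site, the remainder is a sum of independent terms bounded by $C/\ell$, with mean at most $1/L$ and variance at most $C\log N/N$. By (A4) it is w.o.p. below $\eta/2$ everywhere. The last $\ell$ deposits have total mass $\ell$. Hence w.o.p. $|A_n|\le2\ell/\eta$.

A fire at step $n+1$ has at most $|A_n|+1$ sites. It has more than one only if $X_{n+1}$ is adjacent to $A_n$. Therefore
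$$\overline{s^p\mathbf 1\{s\ge2\}}\le C_p(\log N)^{2p+2}/N .$$
Taking $p=1$ and using Eq. (2) gives $\nu\ge c$. Dividing by $\nu$ proves Theorem 1(i).

### C. The case $g=1$

Now $b=h$, so a deposit starts a fire exactly when it lands on a burnable site. We shall prove that, for some $\beta>0$,
$$|A_n|\le N^{1-\beta}\quad\text{w.o.p.} \tag{6}$$
This implies Theorem 1(ii), with a smaller $\beta$, because $s_{n+1}\le|A_n|$, $\nu=\overline{|A|}/N$ and $\langle s\rangle=\overline s/\nu$.

The field $Y_n$ has mass $L$, so it exceeds $N^{-0.49}$ on at most $N^{0.99}$ sites. All other burnable sites lie in
$$A'=\{x:V_n(x)\ge b-N^{-0.49}\}.$$
We show that a site of $A'$ must have escaped a fixed risk of a nearby fire on each of about $\log N$ scales. Multiplying such risks over scales is the familiar device behind arm estimates in percolation.

The scales are the numbers $\tau=N^{-0.48}(4/\theta)^i$, $i=0,1,\dots$, that do not exceed $N^{-0.41}$. For each scale put
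$$M=\lfloor\tau N\rfloor,\qquad m=\lfloor\gamma/\tau\rfloor,\qquad I_\tau=\{l:\theta M/2\le n-l\le M\}.$$
The small constant $\gamma$ will be chosen last. The windows $I_\tau$ are disjoint, and $m/M=O(N^{-0.04})$. Fix $K\ge1$ so that every $q_j$ with $j\le M$ has mass at most $\theta$ beyond distance $K\sqrt M$.

For $l\in I_\tau$, let $R_l(x)$ be the set of sites within $2K\sqrt M$ of $x$ that belong to a burnable cluster of $E_l$ with at least $\sqrt m$ sites.

**Claim.** *W.o.p., for every $x\in A'$ and every scale $\tau$,*
$$X_{l+1}\notin R_l(x)\ \text{ for all }l\in I_\tau,\qquad\text{and}\qquad\sum_{l\in I_\tau}|R_l(x)|\ge cN. \tag{7}$$

*Step 1: fires near $x$ are small.* Take $H=b+\varepsilon$. By the Lemma, $W_k\ge0$ for $n-M\le k\le n$. For $x\in A'$ and $L\le j\le M$, Eq. (5) gives
$$Q^jW_{n-j}(x)+\sum_{l=n-j+1}^{n-L}Q^{n-l+1}B_l(x)\le2\tau. \tag{8}$$
By (A1), $q_j\ge c/M$ within distance $3K\sqrt M$ when $\theta M/2\le j\le M$. So the steps $l+1$ with $l\in I_\tau$ burn at most $C\tau M\le CN^{0.18}$ sites within that distance of $x$.

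On the other hand, $\sqrt m\ge cN^{0.205}$. A connected set of at least $\sqrt m$ sites has that many within distance $\sqrt m$ of each of its points. Hence every fire at these steps that comes within $2K\sqrt M$ of $x$ has fewer than $\sqrt m$ sites. This proves the first half of Eq. (7).

*Step 2: many sites lie just below the threshold.* Eq. (4) and the Lemma show that the average of $f_j$ over $L<j\le L+M$ is at least $h/a-o(1)=4\theta-o(1)$. Discard the terms with $j\notin[\theta M,M]$ and the sites farther than $K\sqrt M$ from $x$. This lowers the average by at most $2\theta+o(1)$. Since the remaining kernels are at most $C/M$, at least $cM^2$ pairs $(k,y)$ satisfy
$$\theta M\le n-k\le M,\qquad|y-x|\le K\sqrt M,\qquad E_k(y)<h .$$

Call such a pair *good* if also $Q^{K_0m}W_k(y)\le K'\tau$, where $K_0$ is the constant in (A2). Writing $Q^j=Q^{j-K_0m}Q^{K_0m}$ in Eq. (8) shows that, for each $k$, at most $CM/K'$ of these sites fail this condition. For a large constant $K'$, independent of $\gamma$, there are thus at least $cM^2$ good pairs.

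*Step 3: many isolated deposits land on them.* Call $k$ a *seed* if $(k,X_{k+1})$ is good. Whether $(k,y)$ is good is determined at time $k$. The number of seeds, minus $1/N$ times the number of good pairs, is therefore a martingale. Its increments are at most $1$ and its total conditional variance is at most $CM^2/N$. As $M^2/N\ge N^{0.04}/2$, (A4) gives w.o.p. at least $cM^2/N$ seeds whenever $x\in A'$.

Put $r=2\sqrt m\log N$. Call a seed *isolated* if none of $X_{k+2},\dots,X_{k+2m}$ is within distance $r$ of $X_{k+1}$. Since $mM/N=O(1)$, w.o.p. the ball of radius $K\sqrt M$ about $x$ receives at most $\log^2N$ deposits in any $2m$ consecutive steps of the window. While this holds, a new deposit lands within $r$ of one of these with conditional probability at most $Cr^2\log^2N/N$.

These probabilities sum to $O(\log^4N)$ over the window. By (A4) there are w.o.p. at most $\log^5N$ such deposits, and each spoils at most $\log^2N$ seeds. So at least $cM^2/N$ seeds are isolated.

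*Step 4: each isolated seed creates a burnable ball.* Let $k$ be an isolated seed and $y=X_{k+1}$. There is no fire at step $k+1$. If a fire at steps $k+2,\dots,k+2m$ came within $r/2$ of $y$, Step 1 would put its triggering site within $r$ of $y$. Isolation excludes this.

Take $m\le i<2m$ and $|z-y|\le\sqrt m$. By (A1), the more distant fires contribute at most $N^Ce^{-c\log^2N}$ to Eq. (3) at $z$, between times $k$ and $k+i$. Using $E_k\ge b-W_k$ and (A2), we get
$$E_{k+i}(z)\ge b-Q^iW_k(z)+q_i(z-y)-o(1/N)\ge b-CK'\tau+\frac cm-o(1/N).$$
This exceeds $b$ once $\gamma$ is small enough. The ball of radius $\sqrt m$ about $y$ then lies in $R_{k+i}(x)$ for $m$ values of $i$.

Isolation makes these space-time cylinders disjoint. Their total volume is at least $c(M^2/N)m^2\ge c'N$, which proves the Claim.

*Step 5: proof of Eq. (6).* Fix $p$ sites at mutual distances greater than $N^{0.3}$. Their sets $R_l(x_i)$ are disjoint, since $\sqrt M\le N^{0.295}$. Let $R_l$ be their union, taken to be empty outside the windows. It is determined by $E_l$. Since $(1-u)e^u\le1$,
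$$\mathbb E\prod_l\mathbf 1\{X_{l+1}\notin R_l\}\,e^{|R_l|/N}\le1 .$$
There are at least $c\log N$ scales. The Claim therefore gives
$$\mathbb P(x_1,\dots,x_p\in A')\le C_pN^{-c_1p},$$
with $c_1>0$ independent of $p$.

Let $\beta<\min(c_1,0.01)$. If $|A'|\ge N^{1-\beta}/2$ and $N$ is large, then $A'$ contains at least $(N^{1-\beta}/4)^p$ ordered $p$-tuples separated in this way. By Markov's inequality, this has probability at most $C_pN^{-(c_1-\beta)p}$. As $p$ is arbitrary and $|A_n|\le|A'|+N^{0.99}$, Eq. (6) follows.

### D. The case $g>1$

*Step 1: small fires are infrequent.* Let $\mathcal D(f)=\sum_{\text{edges }xy}[f(x)-f(y)]^2$, and let $\|f\|$ be the $\ell^2$ norm. The spectrum of $Q$ lies in $[0,1]$, so
$$D\,\mathcal D(Qf)\le\|f\|^2-\|Qf\|^2,\qquad\mathcal D(Qf)\le\mathcal D(f).$$
A deposit raises $\|E\|^2$ by at most $2a+1$, and burning lowers it. Summing over time gives
$$\overline{\mathcal D(QE)}\le\overline{\mathcal D(E)}\le(2a+1)/D. \tag{9}$$

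Let $\eta=\min(h-b,1)/4$ and $r\le N/2$. Apply (A3) to $(f-b)_+$ on each cluster of $\{f\ge b\}$ that has at most $r$ sites. Distinct clusters are not adjacent, so the contributions to $\mathcal D$ add, and
$$\#\{x:f(x)\ge b+\eta,\ \text{the cluster of $x$ has at most $r$ sites}\}\le Cr\,\mathcal D(f). \tag{10}$$

A triggering site has energy at least $h\ge b+\eta$ before the deposit. By Eqs. (9) and (10), fires with at most $r$ sites have frequency at most $Cr/N$. By Eq. (2), larger fires have frequency at most $1/(br)$. Taking $r=L$ gives $\nu\le C/L$, and hence $\langle s\rangle\ge cL$.

*Step 2: hot sites lead to macroscopic fires.* Call $x$ *hot* at time $n$ if $QE_n(x)\ge h-2\eta$, and let $G_n$ be the number of hot sites. For $0<\gamma<1/2$, let $\pi=\overline{\mathbf 1\{s\ge\gamma N\}}$.

Suppose that $x$ is hot, that $E_n(x)<h$, and that its cluster in $\{QE_n\ge b\}$ has at least $\gamma N$ sites. If $X_{n+1}=x$, then $E_{n+1}=QE_n+Q\delta_x$, and $E_{n+1}(x)\ge h-2\eta+1/2\ge h$. If also $X_{n+2}=x$, at least $\gamma N$ sites burn.

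The mean number of sites with $E_n\ge h$ is $\nu N$. Eqs. (9) and (10) therefore give
$$N\pi\ge\overline G/N-\nu-C\gamma. \tag{11}$$

*Step 3: either hot sites or macroscopic fires are common.* Put $M=\lfloor\eta N/2\rfloor$, and call step $n+1$ *exceptional* if $Y_{n-M,n}(X_{n+1})>\eta$. Given $X_{n+1}$, this variable is a sum of independent terms with mean at most $\eta/2$. By (A1), its fourth central moment is at most
$$\frac CN\sum_{j\ge1}j^{-3}+C\Big(\frac{\log N}N\Big)^2\le\frac CN .$$
So a step is exceptional with probability at most $C/N$.

Suppose that a fire starts at $x$ at a step $n+1$ that is not exceptional. For $2\le j\le M$, Eq. (3) and (A1) give
$$h-\eta\le Q^{j-1}(QE_{n-j})(x)\le h-2\eta+CG_{n-j}/j .$$
Hence $\sum_{j=2}^MG_{n-j}\ge cN^2$.

Any $\lceil(a+1)N\rceil$ consecutive steps release energy at least $N$. With probability at least $1/2$ they include at most $K$ exceptional steps, for a suitable constant $K$. In that case, either some fire occurs at a step that is not exceptional, or some fire has at least $N/[(a+1)K]$ sites. Averaging over time gives
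$$\overline G/N+N\pi\ge c_2 \tag{12}$$
for all $\gamma\le1/[(a+1)K]$, with $c_2>0$ independent of $\gamma$.

Eqs. (11) and (12) yield $2N\pi\ge c_2-\nu-C\gamma$. For a small fixed $\gamma$ we conclude that $\pi\ge c/N$. Fires with at least $\gamma N$ sites thus release at least $b\gamma N\pi\ge c$ energy per step. Also $\chi\ge b(\gamma N)^2\pi\ge cN$. This completes the proof of Theorem 1. ∎

## V. Derivation Of The Peak And Of Its Onset

### A. Proof of Theorem 2

Fix $t_1\in(b,h)$ and $0<\eta<(h-t_1)/4$. We consider times $n\le t_1N$ and write $t=n/N$.

Choose a large constant $K$. In $Y_{0,n}(x)$, all terms except the last $K$ are bounded by $C/K$, and their total variance is at most $C\log N/N$. By (A5), for large $K$ their sum lies within $\eta$ of $t$, simultaneously for all $n$ and $x$, with probability $1-o(1)$.

Say that a *pair of type $(k,y)$* occurs at step $n+1$ if
$$X_{n+1}-X_{n+1-k}=y,\qquad1\le k\le K,\quad|y|\le k .$$
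One of the last $K$ deposits contributes to $Y_{0,n}(X_{n+1})$ only through such a pair, and it then contributes $p_k(y)$. As $E_n\le Y_{0,n}$ and $t_1+\eta<h$, fires occur only at pairs.

Each pair event has probability $1/N$. Two distinct ones have joint probability at most $1/N^2$, and each is independent of the family of those more than $K$ steps away. By the Poisson approximation in the Appendix, the rescaled times of the different types converge to independent Poisson processes of rate one. The same probability bounds show that, with probability $1-o(1)$, there are at most $\log N$ pairs and they are at least $L$ steps apart.

If $t<b-2\eta$, every burnable site receives at least $\eta$ from the last $K$ deposits. A fire at such a time has at most $1+K/\eta$ sites. While only such fires have occurred, their total contribution to Eq. (3) at the next pair is $O(\log N/L)$ at every site. At that pair we therefore have
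$$|E_n(X_{n+1})-t-p_k(y)|\le2\eta,\qquad\min_xE_n(x)\ge t-2\eta .$$
In particular, a fire with $t>b+2\eta$ burns every site.

Only types with $p_k(y)\ge(h-t_1)/2$ can trigger. They form a finite set independent of $\eta$, and we take $K$ large enough to include them all. Call a pair of one of these types ambiguous if $|t+p_k(y)-h|\le2\eta$ or $|t-b|\le2\eta$. The expected number of ambiguous pairs is $O(\eta)+o(1)$.

In their absence, the fires up to $\min(T,t_1N)$ are exactly the pairs with $t+p_k(y)\ge h$. The rescaled times of these pairs converge to a Poisson process with cumulative intensity $\Lambda$. Those with $t<b$ give fires of bounded size, and the first with $t>b$ gives the time $T$.

By conservation of energy, $T-S$ is the energy released by the earlier fires, so it is bounded in probability. Let $L\to\infty$, then $\eta\to0$, and then $t_1\uparrow h$. Since $\Lambda(t_1)\to\infty$, the theorem follows. ∎

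### B. Proof of Theorem 3

In this subsection constants do not depend on $D$. Put
$$\kappa=DN=N^\alpha,\qquad w=\kappa^{-1/2}\log^2N .$$
Before the first fire, $E_n=Y_{0,n}$ and $n\le aN$. The variable $Y_{0,n}(x)$ has the law of $\sum_{i\le n}\zeta_i$, where the $\zeta_i=q_i(X_i)$ are independent. By (A7),
$$\sum_{i\le n}\mathbb E\zeta_i^2\le\sigma^2:=C\log N/\kappa .$$
Then (A6) shows that, w.o.p.,
$$Y_{0,n}(x)\ge n/N-w\quad\text{for all $x$ and all }n\le aN. \tag{13}$$
Let $j\ge2$ be an integer.

*Step 1: if $\alpha>1/j$, then $T_1-1>(a-j+w)N$ with probability tending to one.*

Call $\zeta_i$ large if it exceeds $\delta=1/(4j)$. At most $1/\delta$ sites have $q_i>\delta$. Hence (A7) gives, for all $u\ge0$,
$$\sum_i\mathbb P(\zeta_i\text{ large})\le\frac C\kappa,\qquad\sum_i\mathbb P(\zeta_i\text{ large},\ 1-\zeta_i\le u)\le\frac{Cu}\kappa. \tag{14}$$
Let $R$ be the centered sum of the terms that are not large. Let $v=a-j-n/N$, and assume $v\ge-w$. We split the event $\sum_i\zeta_i\ge h$ into three cases.

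- At least $j$ terms are large. By Eq. (14), this has probability at most $C\kappa^{-j}$.
- At most $j-2$ terms are large. Then $R\ge1-w\ge1/2$, which has probability at most $C\kappa^{-j}$ by (A5).
- Exactly $j-1$ terms are large. Then each of them satisfies $1-\zeta_i\le\Sigma-(a-j)$, where $\Sigma$ is the sum of the non-large terms outside their index set. For a fixed index set, $\Sigma$ is independent of the terms in that set, and $\Sigma\le n/N+R$. Summing over index sets with Eq. (14) bounds the probability by $C\kappa^{-(j-1)}\mathbb E(R-v)_+$.

We have $\mathbb E(R-v)_+\le\sigma+w$ for $|v|\le w$, and $\mathbb E(R-v)_+\le\sigma^2/v$ for $v>w$. Summing over $n\le(a-j+w)N$, the probability of a fire is at most $CN\kappa^{-j}\log^4N$, which tends to zero.

*Step 2: if $\alpha<1/(j-1)$, then for each small $\eta>0$, $T_1\le[(a-j)_++\eta]N$ with probability tending to one.*

Let $t_0=(a-j)_+$ and $\gamma=\eta/(16j)$. Divide the steps between $(t_0+\eta/2)N$ and $(t_0+\eta)N$ into blocks of length $\lfloor\gamma/D\rfloor$.

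A given site receives at least $j$ deposits in a block with probability at least $c\kappa^{-j}$. These events are negatively correlated for different sites. By the second moment method, some site receives $j$ deposits with probability at least $c\min(1,N\kappa^{-j})$. There are at least $c\kappa$ independent blocks, and $\min(\kappa,N\kappa^{1-j})\to\infty$. So this happens in some block with probability tending to one.

Suppose that no fire occurs before the $j$th of these deposits. The previous $j-1$ contribute at least $(j-1)(1-4\gamma)$ at the site, since $q_i(0)\ge1-4Di$. By Eq. (13), the deposits before the block contribute at least $t_0+\eta/2-o(1)$. The total exceeds $h$, so the $j$th deposit starts a fire.

*Step 3: conclusion.* Part (i) follows from Steps 1 and 2 with $j=\lceil1/\alpha\rceil$.

If $\alpha>1/\lfloor g\rfloor$, Step 1 with $j=\lfloor g\rfloor$ gives $T_1-1>(b+w)N$. By Eq. (13), every site is then burnable.

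If $\alpha<1/\lfloor g\rfloor$, Step 2 with $j=\lfloor g\rfloor+1$ gives $T_1<bN$. The lattice then holds too little energy for every site to be burnable. ∎

## VI. Comparison With Forest-Fire Models

On the line $g=1$, a burnable cluster ignites with probability proportional to its size. This is the lightning rule of the FFM. In the FFM, large fires are obtained by sending the ratio of lightning to growth to zero [1]. Here a single stream of deposits does both jobs, and there is no small ratio. Large fires arise because the density of burnable sites falls at least as a power of $L$, as Eq. (6) shows.

For $g>1$, diffusion makes the growth of the background almost deterministic. Synchronized fires are known in forest-fire models with deterministic growth [5,6], and Theorem 2 gives an exact law for a cycle of this kind. System-wide fires also occur in the ordinary FFM when the lattice is too small [7]. In the present model at fixed $D$, macroscopic fires persist as the lattice grows.

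Rigorous work on forest fires includes the one-dimensional model [8], the mean-field model [9], and the planar model without regrowth near the percolation time [10]. None of these has a diffusing energy field, and their results do not apply here. In our proofs, it is diffusion that gives control of a two-dimensional steady state with unlimited regrowth.

## VII. Conclusions And Outlook

At fixed $0<D\le1/8$, the phase of a large lattice is decided by comparing $E_{c1}-E_{c2}$ with the size of one deposit. The three cases give microscopic, intermediate and macroscopic fires. The diffusion constant determines the shape of the peak and the lattice size at which complete burning sets in.

Several questions remain open.

- On the line $g=1$ we have proved power-law bounds on the fire sizes in terms of $L$. We have not proved that the size distribution itself is a power law, nor found the best exponent $\beta$.
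- Theorems 2 and 3 start from an empty lattice. We have not shown that the cycle of Theorem 2 dominates when time tends to infinity before $L$. Theorem 1 does hold in that order of limits.
- The limit with $DL^2$ bounded, which includes the $D=0$ simulations of Ref. [2], is not treated.

## Appendix: Estimates For Diffusion And For Random Sums

*Kernel bounds.* For fixed $D$, the Gaussian estimates for lazy random walks [11] state that
$$\frac ck e^{-C|x|^2/k}\le p_k(x)\le\frac Ck e^{-c|x|^2/k}\qquad(k\ge1,\ |x|\le k), \tag{A1}$$
while $p_k(x)=0$ for $|x|>k$. Summing over periodic images gives the same bounds for $q_k$ when $k=O(N)$.

Comparing the two sides of (A1) on $\mathbb Z^2$, and then summing over images, gives an integer $K_0$ such that
$$q_i(z-\cdot)\le C\,q_{K_0m}(y-\cdot)\qquad(m\le i\le2m,\ |z-y|\le\sqrt m). \tag{A2}$$

*Faber–Krahn inequality.* If $v\ge0$ is supported on at most $r\le N/2$ sites, then
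$$\|v\|^2\le Cr\,\mathcal D(v). \tag{A3}$$
Indeed, a set $A$ of at most $N/2$ sites has at least $c\sqrt{|A|}$ boundary edges. Applying this to the level sets of $v^2$ and using the Cauchy–Schwarz inequality gives
$$cr^{-1/2}\|v\|^2\le\sum_{\text{edges }xy}|v(x)^2-v(y)^2|\le C\|v\|\,\mathcal D(v)^{1/2}.$$

*Concentration.* Let $Z$ be a sum of martingale differences bounded by $u$ in absolute value, with total conditional variance at most $\sigma^2$. Freedman's inequality [12] is
$$\mathbb P(|Z|\ge z)\le2\exp\Big(-\frac{z^2}{2(\sigma^2+uz)}\Big). \tag{A4}$$
If the differences are independent, Bennett's inequality [13] gives
$$\mathbb P(|Z|\ge z)\le2\Big(\frac{e\sigma^2}{uz}\Big)^{z/u}. \tag{A5}$$
For independent $\zeta_i\ge0$, the bound $e^{-x}\le1-x+x^2/2$ gives
$$\mathbb P\Big(\sum_i(\zeta_i-\mathbb E\zeta_i)\le-z\Big)\le\exp\Big(-\frac{z^2}{2\sum_i\mathbb E\zeta_i^2}\Big). \tag{A6}$$

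*Bounds uniform in $D$.* The eigenvalues of $Q$ are $1-D\lambda\ge0$, where $\lambda=4-2\cos(2\pi m_1/L)-2\cos(2\pi m_2/L)$. Hence $\max_xq_i(x)=q_i(0)=N^{-1}\sum_\lambda(1-D\lambda)^i$. We have $\lambda\ge c(m_1^2+m_2^2)/L^2$ for $|m_1|,|m_2|\le L/2$, and at least one third of the $\lambda$ are at least $2$. It follows that, for $i=O(N)$,
$$q_i(0)\le\frac C{1+Di},\qquad1-q_i(0)\ge c\min(1,Di). \tag{A7}$$

*Poisson approximation* [14]. Suppose that each indicator $I_\mu$ in a finite family is independent of the family of those outside a neighborhood $\mathcal N_\mu\ni\mu$. Then the total variation distance between $(I_\mu)$ and independent Poisson variables with the same means is at most an absolute constant times
$$\sum_\mu\sum_{\mu'\in\mathcal N_\mu}\mathbb EI_\mu\,\mathbb EI_{\mu'}+\sum_\mu\sum_{\mu'\in\mathcal N_\mu\setminus\{\mu\}}\mathbb E(I_\mu I_{\mu'}).$$
In Section V A this quantity is $O(1/N)$.
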